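\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Lm}{\mathcal L}
\newcommand{\tz}{\tilde z}
\newcommand{\en}[1]{\mathsf{#1}}
\DeclareMathOperator{\AS}{AS}

\title[Fully packed loops in a triangle]{Fully packed loops in a triangle:\\ a proof of Zinn-Justin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fully packed loop configurations in a triangle refine the enumeration of alternating sign matrices by link pattern, and their numbers include Littlewood--Richardson coefficients. In 2009 Zinn-Justin conjectured a constant term formula for these numbers. We prove this formula and extend it from Dyck words to arbitrary boundary words. The main step is a sijection (signed bijection) showing that the configurations obey a weighted form of the monotone triangle recursion.
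\end{abstract}

\maketitle

\section{Introduction}

A \emph{fully packed loop configuration} (FPL) is a subgraph of the $n\times n$ grid, together with every second external edge, in which all vertices have degree $2$. FPLs are in bijection with alternating sign matrices. They also carry a \emph{link pattern}, the noncrossing matching that records which external edges are joined. Wieland \cite{Wie} proved that the number of FPLs with a given link pattern is invariant under rotation. Razumov and Stroganov \cite{RS} conjectured that these numbers form the ground state of the $O(1)$ loop model, and Cantini and Sportiello \cite{CS} proved this.

\medskip

If a link pattern is surrounded by many nested arches, then many edges are forced and the essential part of the FPL lies in a triangle. This was used by Caselli, Krattenthaler, Lass and Nadeau \cite{CKLN} to prove that the count is a polynomial in the number of arches. The numbers $t^\pi_{\sigma,\tau}$ of \emph{FPLs in a triangle} (TFPLs) are indexed by three Dyck words, one for each side. Following work of Thapper \cite{Tha}, Zinn-Justin \cite{ZJ} conjectured a constant term formula for all of them, and he showed that it implies the Razumov--Stroganov conjecture. The theorem of Cantini and Sportiello does not give the formula in return, since it only concerns certain sums of the $t^\pi_{\sigma,\tau}$ over $\sigma$ and $\tau$.

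\medskip

Later work proceeded according to the \emph{excess}, which is the size of the partition of $\pi$ minus the sizes of the partitions of $\sigma$ and $\tau$. Nadeau \cite{Nad1,Nad2} proved linear relations between the numbers and showed that in excess $0$ they are Littlewood--Richardson coefficients. Fischer and Nadeau \cite{FN} introduced oriented TFPLs with arbitrary boundary words and enumerated those of excess $1$. Using the Wieland drift of \cite{BFN}, Beil \cite{Beil} expressed the case of excess $2$ in terms of so-called stable TFPLs. To our knowledge, the conjecture itself has remained open.

\medskip

We prove it here for every excess. We use the language of signed sets and sijections from Fischer and Konvalinka's bijective proof \cite{FK} of the operator formula for monotone triangles \cite{Fis}. They pass to signed sets, allow rows that are arbitrary integer sequences, and show by local cancellations that the objects and the formula obey the same recursion. Zinn-Justin's formula contains the same operator, written in other variables, and our proof involves a monotone triangle recursion for TFPLs. No such recursion is visible among the TFPLs themselves, but there is one in a suitable signed set that contains them.

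\subsection*{The formula}

Let $w$ be a $01$-word with zeros in positions $a_1<\dots<a_k$. We write
$$s_w(z)=\frac{\det(z_i^{a_j-1})}{\Delta(z)},\qquad \Delta(z)=\prod_{1\le i<j\le k}(z_j-z_i),$$
for the Schur polynomial of the partition $(a_k-k,\dots,a_1-1)$, and we put $\tz_i=z_i/(1+z_i)$. For $\alpha\in\Z^k$ and a symmetric power series $f$ in $z_1,\dots,z_k$, define
\begin{equation}\label{eq:Phi}
\Phi_\alpha[f]=[z_1^{\alpha_1-1}\cdots z_k^{\alpha_k-1}]\; f(z)\,\Delta(z)\prod_{i<j}(1+z_j+z_iz_j).
\end{equation}

A \emph{Dyck word} of size $n$ has $n$ zeros and $n$ ones, and no prefix with more ones than zeros. We identify it with the link pattern on $\{1,\dots,2n\}$ whose arches $(i,j)$, $i<j$, open at the zeros. Consider the part $0\le y\le x\le 4n-2-y$ of the square grid, with $2n$ legs hanging down from $(0,0),(2,0),\dots,(4n-2,0)$. For Dyck words $\sigma,\tau,\pi$, the number $t^\pi_{\sigma,\tau}$ counts the subgraphs with the following properties.
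\begin{enumerate}
\item All legs are present, and so are all horizontal edges with an endpoint on the left or right side of the triangle.
\item The edge or leg below the $i$-th vertex of the left side, counted from the bottom, is present if and only if $\sigma_i=0$. The one below the $i$-th vertex of the right side, counted from the top, is present if and only if $\tau_i=1$.
\item All vertices that are not on these two sides have degree $2$.
\item The legs are joined according to $\pi$, and every path with an endpoint on the left side has its other endpoint on the right side.
\end{enumerate}

Let $U(m)=1,-1,0$ for $m\equiv0,1,2\pmod 3$, respectively, and for $\alpha\in\Z^n$ put
$$K_{\alpha,\pi}=\prod_{(i,j)\in\pi}U\Bigl(\#\{l: i\le\alpha_l<j\}-\frac{j-i+1}{2}\Bigr).$$
When $\alpha$ runs over the sequences of zeros of Dyck words, this matrix is unitriangular \cite{DFZ,ZJ}. Hence the following statement determines all $t^\pi_{\sigma,\tau}$. It is the conjecture of \cite{ZJ}, with positions counted from $1$.

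\begin{theorem}\label{thm:ZJ}
Let $\sigma,\tau$ be Dyck words of size $n$, and let $\alpha$ be the sequence of zeros of a Dyck word of size $n$. Then
$$\sum_\pi K_{\alpha,\pi}\,t^\pi_{\sigma,\tau}=\Phi_\alpha\Bigl[s_\sigma(\tz)\,s_\tau(z)\prod_{i=1}^n(1+z_i)^{n-1}\Bigr].$$
\end{theorem}

\subsection*{Arbitrary boundary words}

We prove more, in the setting of \cite{FN}. Let $G_N$ be the part $0\le y\le N-1$, $y\le x\le 2N-y$ of the square grid, with legs added so that each vertex has degree $4$. Its side vertices are $L_j=(j-1,j-1)$ and $R_j=(N+j,N-j)$ for $1\le j\le N$.

Let $u,v$ be words of length $N$ with $k$ zeros each. Color the edges and legs so that each vertex meets two black and two white ones, subject to these conditions:
\begin{itemize}
\item the leg below $(x,0)$ is black if and only if $x$ is odd;
\item all horizontal legs are black, and the leg above $(N,N-1)$ is white;
\item the leg above $L_j$ is black if and only if $u_j=0$, and the leg above $R_j$ is black if and only if $v_j=1$.
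\end{itemize}
The black edges form strands. An \emph{oriented TFPL} is such a coloring together with an orientation of the open black strands in which all horizontal legs point to the right. Number the black bottom legs $1,\dots,N$, and let $b=(b_1<\dots<b_k)$ list those that point up. There are exactly $k$ of them, as one sees by comparing the legs that point in with those that point out. An \emph{arch} is a black strand between two bottom legs. Put $\kappa=e^{i\pi/3}$, so that $\kappa+\kappa^{-1}=1$, and define
$$T^b_{u,v}=\sum\kappa^{\#\{\text{arches oriented from right to left}\}},$$
summed over the oriented TFPLs with boundary $u,v,b$.

\begin{theorem}\label{thm:main}
For all $u,v,b$ as above,
$$T^b_{u,v}=\Phi_b\Bigl[s_u(\tz)\,s_v(z)\prod_{i=1}^k(1+\kappa z_i)(1+z_i)^{N-k+1}\Bigr].$$
\end{theorem}

\begin{example}
For $N=3$ and $u=v=011$, there are seven admissible colorings. One has the arch $(1,2)$, three have the arch $(2,3)$, and three have no arch. So $T^{(1)}_{u,v},T^{(2)}_{u,v},T^{(3)}_{u,v}$ are $1,\ 3+\kappa,\ 3+3\kappa$. These are the first three coefficients of $(1+\kappa z)(1+z)^3$.
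\end{example}

\subsection*{Outline of the proof}

We draw an additional line, the \emph{thread}, across the triangle and let it exchange strands with the edges it meets. The resulting configurations form a signed set, and a sijection moves the thread across a vertex. When the thread runs along the bottom, it replaces $b$ by an interlacing row. When it runs along the left side, it replaces $u$ by an interlacing row. This gives a recursion with a free parameter. The right-hand side of Theorem~\ref{thm:main} satisfies the same recursion, because of cancellations among rows that are not increasing. Finally, the configurations without arches can be counted directly, and this suffices to identify the two solutions. The last step uses linear algebra, so the proof as a whole is not a bijection.

\medskip

The weights on the thread come from the $R$-matrix of $U_q(\widehat{\mathfrak{sl}}_4)$, whose connection with two-colored fully packed loops is known from \cite{DN,JZ}. Moving an auxiliary line through a lattice is the usual Yang--Baxter argument, and it was applied to Littlewood--Richardson coefficients in \cite{ZJ2}. Coefficients with the extra factor $\prod(1+\kappa z_i)$ are of the type used for spin chain components in \cite{RSZ}. We do not rely on results from these papers.

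\subsection*{Outline of the paper}

Section~\ref{sec:vertex} contains the sijection. The recursion is proved for configurations in Section~\ref{sec:conf} and for coefficients in Section~\ref{sec:coef}. Section~\ref{sec:top} deals with configurations without arches, and Section~\ref{sec:proofs} completes the proofs. As in \cite{FK}, explicit maps are presented as a Problem followed by a Construction.

\section{A sijection at a single vertex}\label{sec:vertex}

\subsection*{Signed sets}

A \emph{signed set} is a finite set $X=X^+\sqcup X^-$ of positive and negative elements. Our elements also have weights, which are monomials in $A,B,c$. A \emph{sijection} $X\Rightarrow Y$ is a weight-preserving involution on $X\sqcup Y$ that maps $X^+\sqcup Y^-$ onto $X^-\sqcup Y^+$. If one exists, then $X$ and $Y$ have the same signed generating function. We use the conventions
$$C=A+B,\qquad c^2=A^2+AB+B^2.$$
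Thus an object of weight $C$ stands for two elements, and an object of weight $c^2$ for three.

\subsection*{Threads and tiles}

Call a vertex $(x,y)$ a \emph{source} if $x+y$ is even and a \emph{sink} otherwise. Direct all edges and legs away from sources and towards sinks. These directions are fixed, and they are unrelated to the orientation of the strands.

A \emph{thread} is a path in the dual lattice with east and north steps. Where it meets an edge or a leg, there are two incoming and two outgoing ends. We fill this place with a \emph{tile}, which joins the four ends by two colored arcs. A \emph{coherent} tile joins each incoming end to the outgoing end of the other line. An \emph{incoherent} tile joins the two incoming ends, and also the two outgoing ends. In a \emph{crossing} both lines go straight on. The permitted tiles are listed on the left below. Their weights depend on the direction of the edge, as shown on the right.
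$$
\begin{array}{l|c}
\text{tile}&\text{weight}\\\hline
\text{coherent, equal colors}&p\\
\text{coherent, different colors}&c\\
\text{incoherent, equal colors}&q\\
\text{crossing, different colors}&q
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
\text{edge}&\uparrow&\leftarrow&\rightarrow&\downarrow\\\hline
p&A&-B&B&-A\\
q&B&C&A&C
\end{array}
$$
The thread keeps its color between consecutive tiles. At each vertex, the two black edges are joined and so are the two white ones. Closed loops have weight $1$.

A thread can pass a vertex in the following two ways.
$$
\begin{tikzpicture}[scale=1.05]
\foreach \s in {0,5}{
\begin{scope}[xshift=\s cm]
\draw (-1.1,0) node[left]{$\en W$}--(1.1,0) node[right]{$\en E$};
\draw (0,-1.1) node[below]{$\en S$}--(0,1.1) node[above]{$\en N$};
\fill (0,0) circle (2pt);
\node[left] at (-1.1,-.5) {$\en I$};
\node[right] at (1.1,.5) {$\en O$};
\end{scope}}
\draw[dashed,thick,->] (-1.1,-.5)--(.5,-.5)--(.5,.5)--(1.1,.5);
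\draw[dashed,thick,->] (3.9,-.5)--(4.5,-.5)--(4.5,.5)--(6.1,.5);
\end{tikzpicture}
$$
Let $X$ and $Y$ be the signed sets of all ways to color the left and the right picture, respectively, and to fill in its two tiles.

\begin{problem}\label{prob:vertex}
Construct a sijection $X\Rightarrow Y$ that preserves the colors of the six ends and the way in which they are joined.
\end{problem}

\begin{proof}[Construction]
Rotating by $180^\circ$ and reversing the thread and all edges preserves the weights and exchanges sources with sinks. So we may assume that the vertex is a sink. The edges $\en S,\en E,\en W,\en N$ are then directed $\uparrow,\leftarrow,\rightarrow,\downarrow$. The rules are symmetric in the two colors, so we may also assume that $\en O$ is black.

Every tile has the same multiset of colors at its incoming and at its outgoing ends. Hence exactly two of $\en I,\en S,\en E,\en W,\en N$ are white, and these two are joined. The four black ends are joined in one of two noncrossing ways. Reflection in the diagonal exchanges $X\leftrightarrow Y$, $\en S\leftrightarrow\en W$, $\en E\leftrightarrow\en N$ and $A\leftrightarrow B$. This reduces the ten choices of white ends to six. The table lists all configurations, each as the product of its two tile weights in the order in which the thread meets them.
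$$
\begin{array}{c|c|c|c}
\text{white}&\text{black}&X&Y\\\hline
\en{IS}&\en{EO},\en{NW}&A\cdot c,\ \ B\cdot c&c\cdot C\\
&\en{NO},\en{EW}&\text{none}&c\cdot(-A),\ \ A\cdot c\\\hline
\en{IE}&\en{SO},\en{NW}&c\cdot C&c\cdot C\\
&\en{NO},\en{SW}&\text{none}&c\cdot(-A),\ \ A\cdot c\\\hline
\en{SW}&\en{IN},\en{EO}&c\cdot c,\ \ B\cdot(-B)&A\cdot C\\
&\en{IE},\en{NO}&B\cdot C&c\cdot c,\ \ A\cdot(-A)\\\hline
\en{SN}&\en{IW},\en{EO}&c\cdot c,\ \ B\cdot(-B)&A\cdot C\\
&\en{IE},\en{WO}&B\cdot C&B\cdot C\\\hline
\en{EN}&\en{IW},\en{SO}&A\cdot C&A\cdot C\\
&\en{IS},\en{WO}&B\cdot C&B\cdot C\\\hline
\en{WN}&\en{IO},\en{SE}&A\cdot C&A\cdot C\\
&\en{IS},\en{EO}&A\cdot(-B),\ \ B\cdot(-B),\ \ B\cdot C&\text{none}
\end{array}
$$
For instance, take $X$ with $\en S$ and $\en W$ white. The first tile is either coherent, of weight $c$, or a crossing, of weight $B$. In the first case the second tile is also coherent with different colors. In the second case it is entirely black, and has weight $-B$ or $C$.

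Now expand $C$ and $c^2$. In each line of the table, a monomial that occurs does so exactly twice: either once in each column with the same sign, or twice in one column with opposite signs. The sijection exchanges the two occurrences.
\end{proof}

\section{The recursion for configurations}\label{sec:conf}

\subsection*{Turns and labels}

Orient all black strands, now including the closed ones. Put $\omega=e^{i\pi/12}$, so that $\omega^4=\kappa$. Give each left turn of a black strand the weight $\omega$, and each right turn the weight $\omega^{-1}$. This applies at vertices, in tiles and at bends of the thread. The thread is understood to enter its first face and to leave its last face heading east.

The total turning of a simple arc in a disc depends only on its ends. The two orientations of a closed loop together contribute $\kappa+\kappa^{-1}=1$. Therefore Problem~\ref{prob:vertex} shows that \emph{moving the thread across a vertex does not change the generating function}, whatever colors and orientations are prescribed on the boundary.

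Without a thread, this generating function is $T^b_{u,v}$. Indeed, there are $N$ short strands that join the two side legs of an $L_j$ or an $R_j$, and each has weight $\omega$. A strand from the left side to the right side has weight $1$. A strand between a side and the bottom has weight $\omega^{-1}$. An arch has weight $\omega^{-2}$ from left to right and $\omega^{-2}\kappa$ from right to left. So the factors $\omega^N$ and $\omega^{-N}$ cancel.

\medskip

Label a piece of an edge or of the thread by $0$ if it is white. Label it by $+$ or $-$ if it is black and oriented along or against the direction of its line. The labels around a vertex are $+,-,0,0$ in some order. The outgoing labels of a tile are its incoming labels in some order. Summing over the tiles with given labels, we obtain these weights.
\begin{enumerate}
\item[(a)] If the incoming labels are both $+$ or both $-$, the weight is $p$. If they are both $0$, it is $p+q$.
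\item[(b)] If they differ and each stays on its own line, the weight is $q$.
\item[(c)] Suppose they differ and are exchanged, and the edge is directed $\uparrow$. For incoming labels (thread, edge) equal to $(+,-)$, $(-,+)$, $(+,0)$, $(0,+)$, the weights are
$$A\omega^2+B\omega^{-2},\qquad A\omega^{-2}+B\omega^2,\qquad c\,\omega,\qquad c\,\omega^{-1}.$$
The product of the first two is $c^2$, and so is the product of the last two.
\end{enumerate}
In (a) and (b), a black tile has one left and one right turn, so no power of $\omega$ remains. No other exchanges will be needed.

\subsection*{Interlacing rows}

From now on let $B=1$, $A=r$ and $\gamma=c^2=1+r+r^2$. Put $\beta(0)=\tilde\beta(0)=r$, and for $m\ge1$ put
$$\beta(m)=\gamma\, r^{m-1},\qquad \tilde\beta(m)=\gamma\,(1+r)^{m-1}.$$
For strictly increasing integer sequences $b,b',a,a'$ of length $k$, define
\begin{align*}
\B_r(b,b')&=\gamma^{-\#\{l\,:\,b'_{l+1}=b_l\}}\prod_l\beta(b_l-b'_l)&&\text{if } b'_1\le b_1\le b'_2\le\dots\le b'_k\le b_k,\\
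\Lm_r(a,a')&=\gamma^{-\#\{l\,:\,a'_l=a_{l+1}\}}\prod_l\tilde\beta(a'_l-a_l)&&\text{if } a_1\le a'_1\le a_2\le\dots\le a_k\le a'_k,
\end{align*}
and let them be $0$ otherwise. Both are polynomials in $r$. For $r=-1$, the matrix $\B_r$ is, up to signs, the rule for consecutive rows of a monotone triangle. We write $\Lm_r(u,u')$ when $a,a'$ are the sequences of zeros of the words $u,u'$.

\begin{prop}\label{prop:conf}
With $b'$ running over the $k$-subsets of $\{1,\dots,N\}$ and $u'$ over the words of length $N$ with $k$ zeros,
$$\sum_{b'}\B_r(b,b')\,T^{b'}_{u,v}=\sum_{u'}\Lm_r(u,u')\,T^b_{u',v}.$$
\end{prop}

\begin{proof}
For $0\le y\le N$, let $\Gamma_y$ be the thread that starts at $(-\frac12,-\frac12)$, takes $y$ pairs of steps north, east, and then runs east to $(2N-y+\frac12,\,y-\frac12)$. Thus it passes around $L_1,\dots,L_y$ on the outside, and for $y<N$ it then runs below the row of height $y$. Prescribe the boundary $u,v,b$ at the outer ends of the legs, and the label $+$ at both ends of the thread. Let $Z(\Gamma_y)$ be the generating function.

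Note that all $L_j$ and $R_j$ are sources. So the outer labels of the side legs are as follows: $-$ to the left of $L_j$, and $+$ or $0$ above it; $+$ to the right of $R_j$, and $-$ or $0$ above it.

\medskip

\emph{Step 1: $Z(\Gamma_y)=Z(\Gamma_{y+1})$.} Let $R$ be the last vertex in the row of height $y$. Extend $\Gamma_y$ by a north step across the right leg of $R$. Both outgoing labels of the new tile are $+$, hence so are the incoming ones. The tile has weight $B$, and the two new bends cancel. So the generating function is multiplied by $B$.

Now move the thread across all vertices of the row, from right to left. We obtain $\Gamma_{y+1}$ extended by an east step across the leg above $R$. The right leg of $R$ has label $+$, so the inner part of the upper leg does not. Hence the outgoing label $+$ of the thread at the last tile comes from the thread itself. By (b), this tile has weight $B$. Removing it proves the claim.

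\medskip

\emph{Step 2: the thread $\Gamma_0$.} It crosses the bottom legs. A white leg is directed $\downarrow$, so its white outer end is outgoing. A black thread therefore stays black there, and the weight is $C$. A black leg is directed $\uparrow$, so its black outer end is incoming, and again the thread stays black.

Thus the thread is black throughout, and the inner ends of the legs form a boundary $b'$. The thread changes from $+$ to $-$ at an element of $b'\setminus b$, and back at an element of $b\setminus b'$. Such a pair has weight $\gamma$. The other black legs have the following weights.
$$
\begin{array}{c|cc}
&\text{in neither $b$ nor $b'$}&\text{in both}\\\hline
\text{thread }+&1&r\\
\text{thread }-&r&1
\end{array}
$$
The possible $b'$ are exactly those interlacing $b$ as in the definition of $\B_r$, and the product of these weights is $\B_r(b,b')$. Hence
$$Z(\Gamma_0)=C^{N+1}\sum_{b'}\B_r(b,b')\,T^{b'}_{u,v}.$$

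\emph{Step 3: the thread $\Gamma_N$.} Suppose that the thread arrives at $L_j$ with label $+$ or $0$, as it does for $j=1$. The left leg has the outgoing label $-$, which cannot come from the thread. So there is no exchange, the weight is $C$, and the inner label is $-$. Consequently the inner label of the upper leg is $+$ or $0$, and the thread leaves with label $+$ or $0$. The inner labels of the upper legs thus form a boundary word $u'$. The bends of the thread cancel in pairs.

The last tile lies on the leg above $(N,N-1)$. Its incoming edge label is $0$ and its outgoing thread label is $+$. So the thread arrives there with label $+$, and the weight is $C$.

On the upper legs of the $L_j$, the thread changes from $+$ to $0$ where $(u_j,u'_j)=(0,1)$, and back where $(u_j,u'_j)=(1,0)$. Such a pair has weight $\gamma$. The other upper legs have the following weights.
$$
\begin{array}{c|cc}
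&u_j=u'_j=1&u_j=u'_j=0\\\hline
\text{thread }+&1&r\\
\text{thread }0&1+r&1
\end{array}
$$
The product is $\Lm_r(u,u')$, so
$$Z(\Gamma_N)=C^{N+1}\sum_{u'}\Lm_r(u,u')\,T^b_{u',v}.$$
Cancelling the polynomial $C^{N+1}$ completes the proof.
\end{proof}

\section{The recursion for coefficients}\label{sec:coef}

As in \cite{FK}, it is important that $\Phi_\alpha$ is defined for all $\alpha\in\Z^k$. It vanishes if some $\alpha_l\le0$. The basic cancellation is the following.
\begin{itemize}
\item[$(*)$] Let $F$ be a Laurent series, with exponents bounded below, that is symmetric in $z_l$ and $z_{l+1}$. Then $F\cdot(1+z_l+z_lz_{l+1})\,\Delta(z)\prod_{i<j}(1+z_j+z_iz_j)$ has constant term $0$.
\end{itemize}
Indeed, exchanging $z_l$ and $z_{l+1}$ changes the sign of this product. Put
$$g_r(z)=\sum_{m\ge0}\beta(m)z^m=\frac{r+(1+r)z}{1-rz}=\frac{r+\tz}{1-(1+r)\tz}=\sum_{m\ge0}\tilde\beta(m)\tz^m,\qquad G_r=\prod_{i=1}^k g_r(z_i).$$

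\begin{prop}\label{prop:coef}
For every symmetric power series $f$, and with $b'$ and $u'$ as in Proposition~\ref{prop:conf},
\begin{align}
\Phi_b[G_rf]&=\sum_{b'}\B_r(b,b')\,\Phi_{b'}[f],\label{eq:B}\\
\Phi_b[G_r\,s_u(\tz)f]&=\sum_{u'}\Lm_r(u,u')\,\Phi_b[s_{u'}(\tz)f].\label{eq:L}
\end{align}
\end{prop}

\begin{proof}
The left-hand side of \eqref{eq:B} is the sum of $\prod_l\beta(b_l-b'_l)\,\Phi_{b'}[f]$ over all $b'\in\Z^k$ with $b'_l\le b_l$. In the constant term, entry $l$ contributes the series $z_l^{1-b_l}g_r(z_l)$. For $l=k-1,\dots,1$, in this order, we simplify the terms with $b'_{l+1}\le b_l$.

At that stage the sum over $b'_l$ is still unrestricted. The previous stage may have excluded $b'_{l+1}=b_{l+1}$, but this does not affect the terms in question. With $d=b_{l+1}-b_l$, entries $l$ and $l+1$ contribute
$$\gamma\,r^{d-1}\,\frac{(z_lz_{l+1})^{1-b_l}}{(1-rz_l)(1-rz_{l+1})}\,\bigl(r+(1+r)z_l\bigr)$$
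to these terms. We have
$$r+(1+r)z_l=r\,(1+z_l+z_lz_{l+1})+z_l\,(1-rz_{l+1}).$$
The first summand cancels by $(*)$. The second leaves
$$r^{d-1}z_{l+1}^{1-b_l}\cdot z_l^{1-b_l}\frac{\gamma z_l}{1-rz_l}.$$
These are the terms with $b'_l<b_l=b'_{l+1}$, with their original weights divided by $\gamma$. After all stages we have the right-hand side of \eqref{eq:B}.

\medskip

For \eqref{eq:L}, let $a$ be the sequence of zeros of $u$, and write $\rho=1+r$. The product $G_r\det(\tz_i^{a_j-1})$ is the antisymmetrization of $\prod_l\tz_l^{a_l-1}g_r(z_l)$. Expand it as a sum over all $a'$ with $a'_l\ge a_l$, and simplify the terms with $a'_l\ge a_{l+1}$ for $l=1,\dots,k-1$ in turn. With $d=a_{l+1}-a_l$, entries $l$ and $l+1$ contribute
$$\gamma\,\rho^{d-1}\,\frac{(\tz_l\tz_{l+1})^{a_{l+1}-1}}{(1-\rho\tz_l)(1-\rho\tz_{l+1})}\,(r+\tz_{l+1}).$$
This time we write
$$r+\tz_{l+1}=(r+\rho\,\tz_l\tz_{l+1})+\tz_{l+1}(1-\rho\tz_l).$$
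The first summand is symmetric and disappears under antisymmetrization. The second leaves the terms with $a'_l=a_{l+1}<a'_{l+1}$, with their weights divided by $\gamma$. Hence
$$G_r\det(\tz_i^{a_j-1})=\sum_{a'}\Lm_r(a,a')\det(\tz_i^{a'_j-1}).$$
Finally, we have
\begin{equation}\label{eq:alt}
s_u(\tz)\,\Delta(z)=\det(\tz_i^{a_j-1})\prod_i(1+z_i)^{k-1}.
\end{equation}
If $a'_k>N$, then every monomial of $\det(\tz_i^{a'_j-1})$ is divisible by some $z_i^N$. Such a term does not contribute to $\Phi_b$, since $b_i\le N$. This proves \eqref{eq:L}.
\end{proof}

\section{Configurations without arches}\label{sec:top}

For a vector $D=(D^b)$ indexed by the $k$-subsets of $\{1,\dots,N\}$, put
$$\Theta(D)=\sum_b(-\kappa)^{\sum_i(N-k+i-b_i)}\,D^b.$$
We evaluate $\Theta$ on both sides of Theorem~\ref{thm:main}. Let $a_1<\dots<a_k$ and $e_1<\dots<e_k$ be the zeros of $u$ and of $v$.

\subsection*{Lattice paths}

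An oriented TFPL with an arch has an arch between two adjacent legs. Reversing the leftmost such arch is an involution. If this arch changes from left-to-right to right-to-left, then the weight is multiplied by $\kappa$ and the exponent of $-\kappa$ drops by $1$. So these configurations cancel in $\Theta(T_{u,v})$.

In a configuration without arches, the $N$ bottom legs are joined to the $N-k$ vertices $L_j$ with $u_j=1$ and the $k$ vertices $R_j$ with $v_j=0$. Then $b=(N-k+1,\dots,N)$. Hence $\Theta(T_{u,v})$ is the number of TFPLs without arches. We count them by a forced-edge argument in the manner of de Gier \cite{dG}.

\begin{problem}\label{prob:paths}
Construct a bijection between the TFPLs without arches and the families of $k$ disjoint lattice paths with east and north steps from the points $(0,a_i-1)$ to the points $(e_j,N-e_j)$.
\end{problem}

\begin{proof}[Construction]
Call a source \emph{inner} if it is not one of the $L_j$ or $R_j$. Call the black bottom legs and the edges directly above inner sources \emph{forced}. Every sink has a forced edge or leg directly below it.

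We claim that all forced edges are black. Otherwise, take a lowest inner source whose upper edge is white, and follow its black strand in either direction. The strand reaches a sink of the same or smaller height and continues down the forced edge. It arrives at a lower inner source, goes on to a sink of the same or smaller height, and so on. Thus both halves end in bottom legs, and the strand is an arch.

The remaining black edges form a matching. It covers all vertices except the $L_j$ with $u_j=0$ and the $R_j$ with $v_j=1$. Conversely, add the forced edges to such a matching. A strand starting at the bottom traverses all forced edges upwards, so it ends on the left or right side. The $N$ strands from the bottom use all available side vertices, and we obtain a TFPL without arches.

Represent the source $(y+2m,y)$ by the point $(m,y)$. The sink to the right of this source has as neighbors, apart from its forced edge, the sources represented by $(m,y)$, $(m+1,y)$ and $(m,y+1)$, as far as they exist. If it is matched to one of the last two, draw a step from $(m,y)$ to that point. Then $L_j$ with $u_j=0$ has only an outgoing step, and $R_j$ with $v_j=0$ has only an incoming step. Every other source has either one step of each kind or none. So the steps form a family of paths as required, and every such family arises from exactly one matching.
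\end{proof}

The Lindstr\"om--Gessel--Viennot lemma \cite{GV} now gives
\begin{equation}\label{eq:top}
\Theta(T_{u,v})=\det_{1\le i,j\le k}\binom{N+1-a_{k+1-i}}{e_j}.
\end{equation}

\subsection*{The coefficient side}

For a symmetric power series $f$, define the vector $\psi[f]$ and the number $\langle f\rangle$ by
$$\psi[f]^b=\Phi_b\Bigl[f\prod_i(1+\kappa z_i)\Bigr],\qquad \langle f\rangle=\Bigl[\prod_i z_i^{N-k+i-1}\Bigr]f\Delta.$$
Thus $\langle f\rangle$ is the coefficient in $f$ of the Schur polynomial of the rectangle $((N-k)^k)$. Let
$$f_{u,v}=s_u(\tz)\,s_v(z)\prod_i(1+z_i)^{N-k+1},$$
so that Theorem~\ref{thm:main} reads $T_{u,v}=\psi[f_{u,v}]$.

\begin{prop}\label{prop:top}
We have $\Theta(\psi[f])=\langle f\rangle$ for all $f$, and $\langle f_{u,v}\rangle=\Theta(T_{u,v})$.
\end{prop}

\begin{proof}
Write $\AS$ for the signed sum over all permutations of the variables. We need the following identity of Tracy and Widom \cite{TW}:
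\begin{equation}\label{eq:TW}
\AS\frac{\prod_i\xi_i^{k-i}\prod_{i<j}\bigl(1-(1+s)\xi_j+s\xi_i\xi_j\bigr)}{\prod_{j=1}^k(1-\xi_1\cdots\xi_j)}=\frac{\prod_{i<j}(\xi_i-\xi_j)}{\prod_i(1-\xi_i)}.
\end{equation}
Here is a proof. Group the permutations according to the last variable and use induction on $k$. This reduces \eqref{eq:TW} to
$$\sum_{m=1}^k(1-\xi_m)\prod_{i\ne m}\frac{\xi_i\,(1-(1+s)\xi_m+s\xi_i\xi_m)}{\xi_i-\xi_m}=1-\xi_1\cdots\xi_k.$$
This says that the residues of
$$\frac1{\zeta(1-s\zeta)}\prod_{i=1}^k\frac{\xi_i\,(1-(1+s)\zeta+s\xi_i\zeta)}{\xi_i-\zeta}$$
at $\zeta=\xi_1,\dots,\xi_k,0,1/s$ add up to zero, which is true since the function is $O(\zeta^{-2})$ at infinity.

Now let $\xi_i=-\kappa z_i$ and $s=\kappa^{-2}$. Then $1+z_j+z_iz_j=1-(1+s)\xi_j+s\xi_i\xi_j$. In the sum defining $\Theta(\psi[f])$, we may include the increasing sequences with $b_1\le0$, because they contribute nothing. The numbers $m_i=N-k+i-b_i$ then run over all $m_1\ge\dots\ge m_k\ge0$. Therefore
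$$\Theta(\psi[f])=\Bigl[\prod_iz_i^{N-1}\Bigr]\ f\Delta\prod_i(1-\xi_i)\cdot\frac{\prod_iz_i^{k-i}\prod_{i<j}(1+z_j+z_iz_j)}{\prod_j(1-\xi_1\cdots\xi_j)}.$$
Since $f\Delta\prod_i(1-\xi_i)$ is antisymmetric, we may apply $\frac1{k!}\AS$ to the fraction. By \eqref{eq:TW} we obtain
$$\Theta(\psi[f])=\frac1{k!}\Bigl[\prod_iz_i^{N-1}\Bigr]f\Delta\cdot\AS\prod_iz_i^{k-i}=\langle f\rangle.$$

We have $\AS\prod_iz_i^{k-i}=(-1)^{\binom k2}\Delta$. By \eqref{eq:alt},
$$f_{u,v}\,\Delta^2=\det(\tz_i^{a_j-1})\det(z_i^{e_j-1})\prod_i(1+z_i)^N.$$
Expanding both determinants gives
$$\langle f_{u,v}\rangle=(-1)^{\binom k2}\det_{i,j}\Bigl([z^{N-1}]\,z^{a_i+e_j-2}(1+z)^{N+1-a_i}\Bigr)=(-1)^{\binom k2}\det_{i,j}\binom{N+1-a_i}{e_j}.$$
Reversing the order of the rows yields \eqref{eq:top}.
\end{proof}

\section{Combining the recursions}\label{sec:proofs}

\subsection*{Proof of Theorem~\ref{thm:main}}

Fix $v$, and let $V$ be the span of the vectors $T_{u,v}-\psi[f_{u,v}]$ for all $u$. By Propositions~\ref{prop:conf} and~\ref{prop:coef}, the space $V$ is invariant under all matrices $\B_r$. By Proposition~\ref{prop:top}, the functional $\Theta$ vanishes on $V$. We must show that $V=0$.

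Let $H$ be the span of the $s_w(z)$, where $w$ runs over the words of length $N$ with $k$ zeros. Suppose $w$ has the sequence of zeros $a$. Comparing lowest degrees in \eqref{eq:Phi}, we see that $\psi[s_w]^a=1$, and that $\psi[s_w]^b=0$ if $b\ne a$ and $\sum b_i\le\sum a_i$. Hence every element of $V$ equals $\psi[F]$ for some $F\in H$. By \eqref{eq:B} we have $\B_r\psi[f]=\psi[G_rf]$, and so
\begin{equation}\label{eq:orth}
\langle GF\rangle=\Theta(\psi[GF])=0
\end{equation}
for every $G$ in the unital algebra generated by the series $G_r$.

Terms of degree greater than $k(N-k)$ do not affect \eqref{eq:orth}, so we discard them. For $r\ne0$, the algebra then contains
$$\log(r^{-k}G_r)=\sum_{m=1}^{k(N-k)}\frac{r^m-(-1-1/r)^m}{m}\,(z_1^m+\dots+z_k^m).$$
The coefficients are linearly independent functions of $r$, as they have different orders of growth. Hence the algebra contains all power sums, and \eqref{eq:orth} holds for all symmetric polynomials $G$.

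For partitions $\lambda,\mu$ inside the rectangle, $\langle s_\lambda s_\mu\rangle$ is $1$ if they are complementary and $0$ otherwise. It follows that $F=0$. \qed

\subsection*{Proof of Theorem~\ref{thm:ZJ}}

For $n=1$ both sides equal $1$, so let $n\ge2$. Put
$$f=s_\sigma(\tz)\,s_\tau(z)\prod_{i=1}^n(1+z_i)^{n-1}.$$
For an $n$-subset $b$ of $\{1,\dots,2n\}$, let $M_{b,\pi}=0$ unless every arch of $\pi$ has exactly one end in $b$. In that case let $M_{b,\pi}=\kappa^m$, where $m$ is the number of right ends in $b$. We first show that
\begin{equation}\label{eq:M}
\sum_\pi M_{b,\pi}\,t^\pi_{\sigma,\tau}=\Phi_b\Bigl[f\prod_i(1+\kappa z_i)\Bigr]
\end{equation}
whenever $b$ is the sequence of zeros of a Dyck word.

Delete from the triangle of the introduction the vertices on its two sides and the vertex below its apex. What remains is $G_N$ with $N=2n-2$. Its boundary words $u,v$ are $\sigma,\tau$ without their first and last letters. Along the left side, the prescribed edges join the lowest $L_j$ with $u_j=1$ to the first leg, and every other such $L_j$ to an endpoint on the left side. The right side is similar.

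By planarity, the configurations counted by $\sum_\pi t^\pi_{\sigma,\tau}$ are therefore the colorings of $G_N$ that admit an orientation and have at most one strand from the left side to the bottom. Put $b'=(b_2-1,\dots,b_n-1)$. An oriented TFPL with bottom boundary $b'$ cannot have two such strands. If it did, some prefix of the Dyck word of $b$ would have more ones than zeros. The first leg points up and the last leg points down, so the arches through them have weight $1$. Hence the left-hand side of \eqref{eq:M} is $T^{b'}_{u,v}$.

On the right-hand side we have $b_1=1$, so we may set $z_1=0$. The factors of \eqref{eq:Phi} that involve $z_1$ become $\prod_{j\ge2}z_j(1+z_j)$. The result is the formula of Theorem~\ref{thm:main} for $T^{b'}_{u,v}$, with $k=n-1$. This proves \eqref{eq:M}.

\medskip

It remains to pass from $M$ to $K$. Write $\varepsilon_I$ for the indicator vector of $I\subseteq\{1,\dots,n\}$. Changing an entry of $\alpha$ from $a$ to $a-1$ affects only one factor of $K_{\alpha,\pi}$, namely that of the arch with an end at $a$. We need three properties of $K$.

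\begin{enumerate}
\item[(i)] $K_{(\dots,a,a,\dots),\pi}+K_{(\dots,a-1,a,\dots),\pi}+K_{(\dots,a-1,a-1,\dots),\pi}=0$ for $1\le a\le2n$. This holds because three consecutive values of $U$ add up to $0$.

\item[(ii)] $K_{\alpha,\pi}=0$ if $\alpha_1\le0$. Indeed, the arguments of $U$ for the outermost arches then have a negative sum. An innermost arch among those with a negative argument has the argument $-1$, and $U(-1)=0$.

\item[(iii)] $\sum_I\kappa^{|I|}K_{b-\varepsilon_I,\pi}=M_{b,\pi}$. The sum factors over the arches. For an arch $(i,j)$, let $m=\#\{l:i<b_l<j\}-(j-i-1)/2$. According as $b$ contains neither end, the left end, the right end or both ends, the factor is
$$U(m-1),\qquad U(m)+\kappa U(m-1),\qquad U(m-1)+\kappa U(m),\qquad (1-\kappa+\kappa^2)\,U(m).$$
If every arch inside $(i,j)$ has exactly one end in $b$, then $m=0$, and these values are $0,1,\kappa,0$. The claim follows by working outwards.
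\end{enumerate}

Let $D_\alpha=\Phi_\alpha[f]-\sum_\pi K_{\alpha,\pi}t^\pi_{\sigma,\tau}$. We show by induction on $\sum\alpha_i$ that $D_\alpha=0$ for all weakly increasing $\alpha$ with $0\le\alpha_i\le2i-1$. If $\alpha_1=0$, this follows from (ii).

Suppose that $\alpha_1=1$ and that $\alpha$ has a repeated entry. Take the first $l$ with $\alpha_l=\alpha_{l+1}$. By $(*)$, the numbers $\Phi_\alpha[f]$ also satisfy relation (i). So $D_\alpha$ is the negative of a sum of two terms that vanish by induction.

In the remaining case, $\alpha$ is the sequence of zeros of a Dyck word. Then \eqref{eq:M} and (iii) give $\sum_I\kappa^{|I|}D_{\alpha-\varepsilon_I}=0$. All $\alpha-\varepsilon_I$ are weakly increasing, so the terms with $I\ne\emptyset$ vanish by induction. Hence $D_\alpha=0$. \qed

\section{Concluding remarks}

\subsection*{The Razumov--Stroganov correspondence}

By \cite{CKLN}, the number of FPLs with a given link pattern is an explicit linear combination of the $t^\pi_{\sigma,\tau}$. Zinn-Justin \cite{ZJ} evaluated this combination under his conjecture and obtained the formula of \cite{DFZ} for the ground state of the loop model. We have not used the theorem of Cantini and Sportiello. Hence Theorem~\ref{thm:ZJ}, combined with that argument, gives another proof of it.

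\subsection*{Future work}

Two questions remain.
\begin{itemize}
\item The proof of Theorem~\ref{thm:main} identifies the two solutions of the recursion by means of a logarithm. Replacing this step by a sijection could lead to a bijective proof of Theorem~\ref{thm:ZJ}.
\item The formula involves signs. It would be interesting to derive from it a cancellation-free expression for $t^\pi_{\sigma,\tau}$ in terms of tableaux that reduces to the Littlewood--Richardson rule in excess $0$.
\end{itemize}

\end{document}
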